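\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Range and order of the open topological recursion]{The range and the order of topological recursion for open intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
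\subjclass[2020]{Primary 14H15; Secondary 14H70, 53D45}

\begin{abstract}
Safnuk found a cubic residue formula on the curve $x=\frac12y^2$ that computes open intersection numbers. We determine how far it extends. For the generalized Kontsevich--Penner model with Penner parameter $Q$, a finite residue formula on the curve $x=y^r/r$ exists if and only if $Q$ is an integer, and its least possible order is $r+|Q|$. We write down a formula of this order and show that it yields symmetric correlators on spectral curves of any genus. We also show that the sum over the number of boundaries converges to the ordinary Eynard--Orantin correlators of the curve obtained by replacing $x$ with $x+Q/y$. In particular, the unmodified recursion on $y^3-2xy+2=0$ computes the open intersection numbers.
\end{abstract}

\maketitle

\section{Introduction}

Pandharipande, Solomon and Tessler \cite{PST} defined descendent integrals on moduli spaces of discs, and proposed open versions of the KdV and Virasoro equations in all genera. These equations were proved by Buryak and Tessler \cite{BT,Tes}, on foundations due to Solomon and Tessler. Buryak \cite{Bur} enlarged the generating function by variables for boundary descendents, and Alexandrov \cite{Al1,Al2} identified the result with the Kontsevich--Penner integral at Penner parameter $Q=1$. The power of $Q$ has been conjectured to count boundary components \cite{Saf,ABT} (see also \cite{Wang}). We borrow this language, but we neither use nor address that conjecture.

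From Alexandrov's constraints, Safnuk \cite{Saf} derived a residue formula for the correlators $W_{h,n}$ of open intersection numbers, where $h$ is the genus plus half the number of boundaries. It lives on the Airy curve $x=\frac12y^2$, but it is cubic in the correlators and contains their derivatives. He observed that the obvious way of inserting $Q$ into it destroys the symmetry of the correlators. He also raised the possibility of a spectral curve whose \emph{standard} recursion gives the sums over all numbers of boundaries.

The closest later work is that of Borot, Bouchard, Chidambaram, Creutzig and Noshchenko \cite{BBCCN}, who recognized Alexandrov's constraints as an Airy structure, and of Borot, Kramer and Sch\"uler \cite{BKS}, who turned them into a recursion on the reducible curve $y(y^2-2x)=0$. That recursion uses further correlators on the second component, and it makes sense on many singular curves. Its authors state in their introduction that they set out to generalize the structure of Safnuk's formula to higher ramification, and that they do not know how to do so.

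In this paper we find this generalization and prove that it is optimal. Let $W_{h,n}$ be the correlators of the generalized Kontsevich--Penner model attached to $x=z^r/r$, $y=z$. For $Q=\pm N$, with $N\geq0$ an integer, we prove that
\begin{equation}\label{eq:intro}
W_{h,n+1}(z_0,\vec z)=\Res_{w\to0}\sum_{k=2}^{r+N}K^{(k)}(z_0,w)\,
\br{(Y\pm\hbar\partial)^k\cdot1}'_{h,n}(w;\vec z)\,dx(w),
\end{equation}
where
\begin{equation}\label{eq:introK}
K^{(k)}(z_0,w)=\frac{dz_0}{k\,z_0^k}\quad(k\leq N),\qquad
K^{(k)}(z_0,w)=\frac{z_0^{r-k}\,dz_0}{k\,(z_0^r-w^r)}\quad(k>N).
\end{equation}
The bracket turns a product of $k$ factors $Y$ into the usual sum of products of lower correlators with $k$ arguments equal to $w$, and $\partial$ is the derivative in $x$. Safnuk's theorem is the case $r=2$, $Q=1$. With $N=\infty$ the formula holds for every $Q\in\CC$, and with suitable kernels it defines symmetric correlators on curves of any genus (Theorem~\ref{thm:rec}).

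Our second result is the converse (Theorem~\ref{thm:opt}). Allow a residue formula on $x=z^r/r$ to contain arbitrary kernels, derivatives, and evaluations at all points of the fibre through $w$. If such a formula has finitely many terms and computes the $W_{h,n}$, then $Q$ is an integer and the order of the formula is at least $r+|Q|$. Thus the cubic term in \cite{Saf} cannot be removed, and for $r=2$ no cubic formula of this kind exists unless $Q\in\{0,\pm1\}$.

Finally, we show that the sums over the number of boundaries satisfy the quadratic recursion of Eynard and Orantin \cite{EO}, for the curve obtained by the substitution
\[
x\longmapsto x+Q/y .
\]
This holds for curves of any genus (Theorem~\ref{thm:EO}). For the Airy curve it gives $y^3-2xy+2Q=0$, the spectral curve asked for in \cite{Saf}.

The plan is as follows. Section~\ref{sec:model} recalls the matrix model, and Section~\ref{sec:TR} sets up notation for residue formulas. We derive a master equation in Section~\ref{sec:master} and convert it into a recursion in Section~\ref{sec:residue}. The lower bound on the order is proved in Section~\ref{sec:order}, and the sum over boundaries is carried out in Section~\ref{sec:sum}.

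\section{Open intersection numbers and the Kontsevich--Penner model}
\label{sec:model}

Fix an integer $r\geq1$ and $Q\in\CC$, and put
\[
x=\frac{z^r}{r},\qquad V(y)=\frac{y^{r+1}}{r(r+1)}+\hbar Q\log y .
\]
The generalized Kontsevich--Penner model is the formal Hermitian matrix integral
\[
\tau=\tau_{r,Q}=\mathcal C^{-1}\int dM\,\exp\Bigl(\frac1\hbar\Tr\bigl(\tfrac1r\Lambda^rM-V(M)\bigr)\Bigr),
\]
expanded at $M=\Lambda$ and normalized to be $1+O(\hbar)$. It is a power series in the times $t_k=\frac1k\Tr\Lambda^{-k}$. At $\hbar=1$, the function $\tau_{2,1}$ is the partition function of open intersection numbers \cite{Al1,Al2}. Its interior descendent variables are $(2i+1)!!\,t_{2i+1}$, and its boundary descendent variables are $2^{i+1}(i+1)!\,t_{2i+2}$.

We need two standard properties of integrals of this type \cite{KMMMZ,AvM,Al2,Al3}. The first is that $\tau$ is a KP tau function. To describe its point of the Sato Grassmannian, set $E=z^{-Q-(r-1)/2}\exp\bigl(z^{r+1}/((r+1)\hbar)\bigr)$ and expand at the saddle point $y=z$:
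\[
\varphi_j(z)=\frac{1}{\sqrt{2\pi\hbar}\,E(z)}\int y^j e^{(xy-V(y))/\hbar}\,dy=z^j\bigl(1+O(z^{-1})\bigr),\qquad j\in\ZZ .
\]
The point is the subspace $\cW\subset\CC((z^{-1}))$ spanned by the $\varphi_j$ with $j\geq0$. Put $\nabla=E^{-1}\hbar\partial_xE$. Differentiation under the integral and integration by parts give
\begin{equation}\label{eq:KS}
\nabla\varphi_j=\varphi_{j+1},\qquad
x\varphi_j=\tfrac1r\varphi_{j+r}+\hbar(Q-j)\varphi_{j-1}.
\end{equation}

The second property is the ribbon graph expansion
\[
\log\tau=\sum_{2g-2+b+n>0}\hbar^{2g-2+b+n}Q^bF_{g,b,n}(t).
\]
Here $g$ is the genus of the graph, $n\geq1$ is its number of faces, and $b$ is the number of its vertices that come from the logarithm. The polynomial $F_{g,b,n}$ is a combination of monomials $t_{k_1}\cdots t_{k_n}$ with
\begin{equation}\label{eq:dim}
k_1+\dots+k_n=(r+1)(2g-2+b+n).
\end{equation}

Let $\delta_i=\sum_{k\geq1}z_i^{-k-1}dz_i\,\partial/\partial t_k$. Following \cite{Saf}, we define
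\[
W_{g,b,n}=\delta_1\cdots\delta_nF_{g,b,n},\qquad W_{h,n}=\sum_{g+b/2=h}Q^bW_{g,b,n},
\]
with the unstable values $W_{0,0,1}=-z\,dx$, $W_{0,1,1}=dz/z$ and $W_{0,0,2}=dz_1dz_2/(z_1-z_2)^2$. Observe that
\begin{equation}\label{eq:parity}
W_{h,n}\big|_{Q\mapsto-Q}=(-1)^{2h}W_{h,n}.
\end{equation}

\section{Topological recursion}
\label{sec:TR}

For us a \emph{spectral curve} is a compact Torelli marked Riemann surface $C$, with nonconstant meromorphic functions $x,y$ and a finite set $\cA\subset C$ containing the zeros of $dx$. At each $a\in\cA$ we require $x$ and $y$ to be holomorphic and $dy(a)\neq0$. We write $x_a=x-x(a)$ and $y_a=y-y(a)$, and let $r_a\geq1$ be the order of $x_a$ at $a$. The normalized fundamental bidifferential is denoted by $B$.

A \emph{system of correlators} is a family of symmetric meromorphic $n$-differentials $W_{h,n}$, for $h\in\frac12\ZZ_{\geq0}$ and $n\geq1$, of the following kind. We have $W_{0,1}=-y\,dx$ and $W_{0,2}=B$. The form $W_{1/2,1}$ has at most a simple pole at each $a\in\cA$, with residue $Q_a$. The stable correlators, those with $2h-2+n>0$, have poles only at $\cA$, and their residues and $A$-periods vanish. By the Riemann bilinear relations they satisfy
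\begin{equation}\label{eq:proj}
W_{h,n+1}(z_0,\vec z)=\sum_{a\in\cA}\Res_{w\to a}\Bigl(\int_a^wB(z_0,\cdot)\Bigr)W_{h,n+1}(w,\vec z),
\end{equation}
where $\vec z=(z_1,\dots,z_n)$. The correlators of Section~\ref{sec:model} form such a system on the \emph{model curve} $C=\PP^1$, $x=z^r/r$, $y=z$, $\cA=\{0\}$.

We encode the terms of a residue formula by differential polynomials. Let $\sigma$ generate the local deck group of $x$ at $a$. Let $\cV$ be the polynomial ring in the symbols $\partial^mY_i$, for $m\geq0$ and $i\in\ZZ/r_a$, and write $Y=Y_0$. Put $\mathbf W=\sum_h\hbar^{2h-2+n}W_{h,n}$, where $n$ is the number of arguments. For a monomial $\Phi=\prod_{p=1}^k\partial^{m_p}Y_{i_p}$ we set
\[
\br{\Phi}_n(w;\vec z)=(-\hbar)^k\prod_{p=1}^k\partial_{x(v_p)}^{m_p}
\sum_{\pi}\ \sum_{\bigsqcup_{\beta\in\pi} Z_\beta=\vec z}
\frac{\prod_{\beta\in\pi}\widetilde{\mathbf W}(v_\beta,Z_\beta)}{dx(v_1)\cdots dx(v_k)}\Bigg|_{v_p=\sigma^{i_p}w}.
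\]
Here $\pi$ runs over the set partitions of $\{1,\dots,k\}$, and the sets $Z_\beta$ may be empty. The tilde means that $dx(v_p)dx(v_q)/(x(v_p)-x(v_q))^2$ is subtracted from $W_{0,2}(v_p,v_q)$ when $i_p=i_q$. We put $\br{1}_n=\delta_{n,0}$, extend linearly to $\cV[\hbar]$, and expand
\[
\br{\Phi}_n=\sum_h\hbar^{2h+n}\br{\Phi}_{h,n}.
\]

A factor $W_{h',n'}$ attached to a block $\beta$ contributes $\hbar^{2h'-2+n'+|\beta|}$, and this exponent is positive except for $W_{0,1}$. So for $2h+n\geq2$ the function $\br{\Phi}_{h,n}$ involves only $W_{h,n+1}$ and correlators with $2h'+n'\leq2h+n$. The terms containing $W_{h,n+1}$ come from the linearization of $\Phi|_{\hbar=0}$ at $Y_i=y\circ\sigma^i$. We write $\br{\Phi}'_{h,n}$ for the sum of the other terms.

A \emph{recursion of order at most $d$} is an identity, valid whenever $2h+n\geq2$, of the form
\begin{equation}\label{eq:general}
W_{h,n+1}(z_0,\vec z)=\sum_{a\in\cA}\Res_{w\to a}\sum_\alpha K_{a,\alpha}(z_0,w)\,\br{\Phi_{a,\alpha}}'_{h,n}(w;\vec z)\,dx(w).
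\end{equation}
The sum over $\alpha$ is finite, and each $\Phi_{a,\alpha}\in\cV[\hbar]$ has degree at most $d$ in the symbols $\partial^mY_i$. Each kernel is an arbitrary Laurent series in $w$ at $a$ whose coefficients are $1$-forms in $z_0$. These data do not depend on $h$ or $n$.

The Eynard--Orantin recursion has order $2$. It is the case $r_a=2$, $W_{1/2,1}=0$, with
\begin{equation}\label{eq:EO}
\Phi=Y_0Y_1,\qquad K(z_0,w)=\frac{\int_{\sigma w}^wB(z_0,\cdot)}{2\,(y(\sigma w)-y(w))}.
\end{equation}
The recursion of Bouchard and Eynard \cite{BE} has order $\max r_a$, and Safnuk's has order $3$.

\section{Master equation for the Kontsevich--Penner model}
\label{sec:master}

In this section we turn \eqref{eq:KS} into constraints on $\tau$. The method is that of Kac and Schwarz \cite{KS} and of Fukuma, Kawai and Nakayama \cite{FKN}, applied to the case $r=2$ in \cite{Al2}.

Let $\zeta=e^{2\pi\sqrt{-1}/r}$, and consider the operators
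\[
J(z)=-\frac{z\,dx}{\hbar}+Q\frac{dz}{z}+\sum_{k\geq1}\Bigl(t_k\,d(z^k)+\frac{dz}{z^{k+1}}\frac{\partial}{\partial t_k}\Bigr),
\qquad Y(z)=-\hbar\frac{J(z)}{dx}.
\]
A monomial $\Phi=\prod\partial^{m_p}Y_{i_p}$ defines a series of operators $\Phi(z)$ as follows. Form $\prod Y(v_p)$, remove by Wick's rule the contractions $\hbar^2(x(v_p)-x(v_q))^{-2}$ for $i_p=i_q$, differentiate, and put $v_p=\zeta^{i_p}z$. The full contraction of $J$ with itself is $B$, so
\begin{equation}\label{eq:dictionary}
\br{\Phi}_n(w;\vec z)=\delta_1\cdots\delta_n\frac{\Phi(w)\tau}{\tau}\bigg|_{t=0},
\end{equation}
where the left side is expanded for $|w|<|z_i|$.

For a formal series, $\Res$ denotes the coefficient of $dz/z$. Since $[\Res fJ,J]=df$, the operators $L_m=\frac1{2\hbar^2}\Res x^{m+1}Y^2dx$ satisfy
\begin{equation}\label{eq:Vir}
[L_m,Y_i]=\partial_x(x^{m+1}Y_i).
\end{equation}
The form $dx_1dx_2/(x_1-x_2)^2$ is M\"obius invariant. Hence for $m=-1,0,1$ the commutator with $L_m$ obeys the Leibniz rule on the regularized products $\Phi(z)$.

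We use the boson--fermion correspondence \cite{MJD}. The free fermions $\psi(z)$ and $\psi^*(z)$ act on a Fock space whose charge zero part is $\CC[[t]]$, and there
\[
\psi(z_1)\psi^*(z_2)=\frac{1}{z_1-z_2}\,e^{-\sum t_k(z_1^k-z_2^k)}\,e^{\sum\frac1k(z_1^{-k}-z_2^{-k})\partial/\partial t_k}.
\]
For $f\in\CC((z^{-1}))$ put $\psi_f=\Res f\psi\,dz$ and $\psi^*_f=\Res f\psi^*dz$, so that $\{\psi^*_f,\psi(z)\}=\{\psi_f,\psi^*(z)\}=f(z)$. Let $\cW^\perp$ be the annihilator of $\cW$ under $\Res fg\,dz$. Up to a scalar, $\tau$ is the unique vector with
\begin{equation}\label{eq:vacuum}
\psi^*_f\tau=0\quad(f\in\cW),\qquad\psi_g\tau=0\quad(g\in\cW^\perp).
\end{equation}
Suppose that a differential operator $A$ preserves $\cW$. The commutator with $\Res\no{(A\psi)\psi^*}\,dz$ then preserves both families of operators in \eqref{eq:vacuum}, so $\tau$ is an eigenvector of $\Res\no{(A\psi)\psi^*}\,dz$.

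Now define
\[
P_k^\pm=(Y\pm\hbar\partial)^k\cdot1\in\cV[\hbar].
\]
In our regularization, the formula for $\psi\psi^*$ reads
\[
\frac{E(z_1)}{z_2^{r-1}E(z_2)}\,\psi(z_1)\psi^*(z_2)
=\frac{\exp\bigl(\hbar^{-1}\int_{z_2}^{z_1}Ydx\bigr)}{x_1-x_2}
=\sum_{k\geq0}\frac{(x_1-x_2)^{k-1}}{k!\,\hbar^k}P_k^+(z_2).
\]
Indeed, the remaining contractions in the exponential contribute the factor $(x_1-x_2)(z_1-z_2)^{-1}(z_1z_2)^{(1-r)/2}$. Subtracting the pole and differentiating $k-1$ times in $x_1$, we find
\begin{equation}\label{eq:bilinear}
P_k^+dx=k\hbar\,\no{(\nabla^{k-1}\psi)\psi^*}\,dz+(\text{a scalar Laurent polynomial})\,dz .
\end{equation}

Therefore $\tau$ is an eigenvector of $\Res x^mP_k^+dx$ whenever $x^m\nabla^{k-1}$ preserves $\cW$. In particular it is an eigenvector of $L_{-1}$. By \eqref{eq:Vir},
\[
\bigl[L_{-1},\Res x^{m+1}P_k^+dx\bigr]=-(m+1)\Res x^mP_k^+dx ,
\]
so $\Res x^mP_k^+dx$ annihilates $\tau$ whenever $x^{m+1}\nabla^{k-1}$ preserves $\cW$. According to \eqref{eq:KS}, this happens for $k\geq m+2$. It also happens for every $m\geq0$ if $Q\in\{0,\dots,k-1\}$, because the span of the $\varphi_j$ with $j\geq Q$ is then stable under $x$. Finally, \eqref{eq:parity} shows that changing the sign of $Q$ exchanges the roles of $P_k^+$ and $P_k^-$. This establishes the master equation.

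\begin{theorem}\label{thm:master}
Let $m\geq0$ and $k\geq1$. If $k\geq m+2$, or if $\pm Q\in\{0,1,\dots,k-1\}$, then
\[
\bigl(\Res x^mP_k^\pm\,dx\bigr)\,\tau_{r,Q}=0 .
\]
\end{theorem}

\section{Residue formulation}
\label{sec:residue}

Fix a spectral curve and a form $W_{1/2,1}$ as in Section~\ref{sec:TR}. We first transplant the master equation to this curve, by a conjugation of the kind used in \cite{DOSS,BBCCN}. Write $P_{a,k}^\pm=(Y-y(a)\pm\hbar\partial)^k\cdot1$.

\begin{lemma}\label{lem:loop}
There is a system of correlators with the given $W_{1/2,1}$ such that
\begin{equation}\label{eq:loop}
\Res_{w\to a}x_a^m\,\br{P^\pm_{a,k}}_{h,n}\,dx=0
\end{equation}
for all $a\in\cA$ and $h,n,m\geq0$, whenever $k\geq m+2$ or $\pm Q_a\in\{0,\dots,k-1\}$. On the model curve with $W_{1/2,1}=Q\,dz/z$, it is the system of Section~\ref{sec:model}.
\end{lemma}

\begin{proof}
Near $a$ choose a coordinate $z$ with $x_a=z^{r_a}/r_a$, and write $y_a=c_az+O(z^2)$. Let $Z_0$ be the product of the functions $\tau_{r_a,Q_a}$, each in its own times $t^a_k$ and with $\hbar/c_a$ in place of $\hbar$. Let $J^a$ be the corresponding currents. Theorem~\ref{thm:master} holds for $Z_0$ with $Y=-\hbar J^a/dx$, since the rescaling only multiplies $P_k^\pm$ by $c_a^k$.

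Define $\theta^a_k\in\hbar^{-1}\CC+\CC$ and $\gamma^{aa'}_{kl}\in\CC$ by the expansions, near $a$ and near $(a,a')$,
\begin{align*}
\hbar^{-1}(c_az-y_a)\,dx+W_{1/2,1}-Q_a\frac{dz}{z}&=\sum_{k\geq1}\theta^a_k\,d(z^k),\\
B(z_1,z_2)-\delta_{aa'}\frac{dz_1dz_2}{(z_1-z_2)^2}&=\sum_{k,l\geq1}\gamma^{aa'}_{kl}\,d(z_1^k)\,d(z_2^l).
\end{align*}
Put $Z=UZ_0$, where
\[
U=\exp\Bigl(\sum\theta^a_k\frac{\partial}{\partial t^a_k}+\frac12\sum\gamma^{aa'}_{kl}\frac{\partial^2}{\partial t^a_k\partial t^{a'}_l}\Bigr).
\]

Then $\log Z$ is a sum over connected graphs, with vertices from $\log Z_0$, edges $\gamma$, and leaves $\theta$ or $t$. The coefficient of $\hbar^{-1}$ in $\theta^a_k$ vanishes for $k\leq r_a+1$. By \eqref{eq:dim}, a vertex of valence $n'$ together with its $\theta$-leaves therefore has order at least $n'/(r_a+1)$ in $\hbar$. So finitely many graphs contribute to each order, and counting Euler characteristics gives
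\[
\log Z=\sum_{2h-2+n>0}\hbar^{2h-2+n}G_{h,n},
\]
with $G_{h,n}$ a homogeneous polynomial of degree $n$ in the times.

Define forms $\chi^a_k$ by $B(z_0,z)=\sum_k\chi^a_k(z_0)\,d(z^k)$ for $z$ near $a$, and put $\delta=\sum\chi^a_k\,\partial/\partial t^a_k$. The forms $W_{h,n}=\delta_1\cdots\delta_nG_{h,n}$ are symmetric, have poles only at $\cA$, and have no residues or $A$-periods. Moreover,
\[
UJ^aU^{-1}=-\hbar^{-1}y_a\,dx+W_{1/2,1}+\sum_kt^a_k\,d(z^k)+\delta ,
\]
and the contraction of this current with itself is $B$. As in \eqref{eq:dictionary}, the conjugated constraints on $Z$ are thus the equations \eqref{eq:loop}. On the model curve $U=1$.
\end{proof}

It remains to solve \eqref{eq:loop}. For each $a$ we make one of two choices. If $Q_a\in\ZZ$, we may put $N_a=|Q_a|$ and take the sign for which $\pm Q_a\geq0$. For any $Q_a$, we may put $N_a=\infty$ and take either sign. From now on the sign is dropped from the notation.

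Consider the pairs $(m,k)\neq(0,1)$ such that either $m=0$ and $2\leq k\leq N_a$, or $m\geq0$ and $N_a<k\leq N_a+r_a$. Equation \eqref{eq:loop} holds for all of them. The orders of vanishing of the functions $x_a^my_a^{k-1}$ at $a$ are $1,2,3,\dots$, each occurring once. Hence there is a unique formal expansion
\begin{equation}\label{eq:kernel}
\int_a^wB(z_0,\cdot)=\sum_{k=1}^{N_a+r_a}k\,K_a^{(k)}(z_0,w)\,y_a(w)^{k-1}
\end{equation}
in which $K_a^{(k)}$ is independent of $w$ for $k\leq N_a$, and is a power series in $x_a(w)$ for $k>N_a$. For $2h+n\geq2$ we have
\[
\br{P_{a,k}}_{h,n}\,dx=\br{P_{a,k}}'_{h,n}\,dx-k\,y_a^{k-1}W_{h,n+1},\qquad\br{P_{a,1}}'_{h,n}=0 .
\]
Insert \eqref{eq:kernel} into \eqref{eq:proj} and apply \eqref{eq:loop} to each term. The outcome is our first main result.

\begin{theorem}\label{thm:rec}
On any spectral curve, and for any $W_{1/2,1}$ with at most simple poles at $\cA$, the recursion
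\begin{equation}\label{eq:rec}
W_{h,n+1}(z_0,\vec z)=\sum_{a\in\cA}\Res_{w\to a}\sum_{k=2}^{N_a+r_a}K_a^{(k)}(z_0,w)\,\br{P_{a,k}}'_{h,n}(w;\vec z)\,dx(w)
\end{equation}
produces a system of symmetric correlators. This system does not depend on the choices above, and it satisfies \eqref{eq:loop}. In particular, the correlators of $\tau_{r,Q}$ satisfy \eqref{eq:intro} with the kernels \eqref{eq:introK}. One may take $N=|Q|$ if $Q\in\ZZ$, and $N=\infty$ for every $Q\in\CC$.
\end{theorem}

When $N_a=\infty$, each step of the recursion is still a finite sum. Indeed, $\sum_k\br{P_{a,k}}'_{h,n}u^k/k!$ is $e^{uy_a}$ times a polynomial in $u$. Thus
\begin{equation}\label{eq:poly}
\br{P_{a,k}}'_{h,n}=y_a^k\cdot(\text{a polynomial in $k$ with meromorphic coefficients}),
\end{equation}
which is holomorphic at $a$ for large $k$.

\begin{remark}
For $r=2$ and $Q=1$ we have
\[
P_2^+=Y^2+\hbar\partial Y,\qquad P_3^+-\tfrac32\hbar\partial P_2^+=Y^3-\tfrac12\hbar^2\partial^2Y .
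\]
The term $\hbar\partial P_2^+$ contributes nothing to the residue, by \eqref{eq:loop}. The operators $\mathcal D_1$ and $\mathcal D_2$ of \cite{Saf} act on $W/dx$ as $-\partial_x$ and $\frac12\partial_x^2$, so \eqref{eq:intro} becomes Safnuk's formula.
\end{remark}

\begin{remark}\label{rem:EO}
Suppose that all $r_a=2$ and $W_{1/2,1}=0$. The equations \eqref{eq:loop} with $k=1,2$ say that $\br{Y_0+Y_1}_{h,n}$ and $\br{Y_0^2+Y_1^2}_{h,n}$ are holomorphic at $a$. These are the linear and quadratic loop equations, whose only solution satisfying \eqref{eq:proj} is given by the recursion \eqref{eq:EO}; see \cite{BEO}. Hence the Eynard--Orantin correlators satisfy \eqref{eq:loop} for all $m\geq0$ and $k\geq1$. For $W_{1/2,1}=0$, the idea of using only the equations with $m=0$ as a recursion is due to Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS2}.
\end{remark}

\section{The order of the recursion}
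\label{sec:order}

We return to the model curve and show that \eqref{eq:intro} cannot be shortened. The main point is that $\tau$ satisfies no loop equation of low degree.

\begin{lemma}\label{lem:key}
Let $\hbar=1$, and let $\Phi\in\cV$ be such that $\Phi(z)$ is not a series of scalars.
\begin{enumerate}
\item[(a)] We have $\Phi(z)\tau\neq0$.
\item[(b)] If the powers of $z$ occurring in $\Phi(z)\tau$ are bounded below, then $Q\in\ZZ$ and $\deg\Phi\geq Q+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an independence statement. Let $c_{i,m}\in\CC((z^{-1}))$, almost all zero. Then
\begin{equation}\label{eq:indep}
\sum_{i\in\ZZ/r}\sum_{m\geq0}c_{i,m}(z)\,(\nabla^mf)(\zeta^iz)=0\ \text{ for all }f\in\cW
\quad\Longrightarrow\quad\text{all }c_{i,m}=0 .
\end{equation}
If some $c_{i,m}$ is nonzero, write the part of the operator that raises the degree in $z$ the most as $f\mapsto z^e\sum_iq_i(z\partial_z)f(\zeta^iz)$, with polynomials $q_i$ not all zero. Taking $f=\varphi_j$ gives $\sum_iq_i(j)\zeta^{ij}=0$ for all $j\geq0$, which is impossible. The space $\cW^\perp$ also contains a series with leading term $z^j$ for every $j\geq0$. So \eqref{eq:indep} holds for $\cW^\perp$ as well, with $\partial_x$ in place of $\nabla$.

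By \eqref{eq:bilinear}, $Y$ is a fermion bilinear plus a scalar, and we use this formula to extend it to the whole Fock space. Wick's theorem and Taylor's formula express $\Phi(z)$ as a finite sum of terms
\[
c(z)\,\no{\prod_{p=1}^{n}(\nabla^{m_p}\psi)(\zeta^{i_p}z)\,(\partial_x^{m'_p}\psi^*)(\zeta^{i'_p}z)},\qquad c\in\CC[z^{\pm1}].
\]
Let $n\geq1$ be the largest number of pairs that occurs. Record the terms with $n$ pairs by replacing the orders of the derivatives with $\prod\xi_p^{m_p}\eta_p^{m'_p}$, and antisymmetrizing in the pairs $(i_p,\xi_p)$ and in the pairs $(i'_p,\eta_p)$. This gives a nonzero family $T$ of polynomials in $\xi,\eta$ over $\CC[z^{\pm1}]$, indexed by the $i_p$ and $i'_p$.

Take $f_1,\dots,f_n\in\cW$ and $g_1,\dots,g_n\in\cW^\perp$. The iterated supercommutator of $\Phi(z)$ with all the $\psi^*_{f_p}$ and $\psi_{g_p}$ is a scalar series $G(f;g)\in\CC((z^{-1}))$. Up to a nonzero constant, it is obtained from $T$ by substituting
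\[
\xi_p^m\mapsto(\nabla^mf_p)(\zeta^{i_p}z),\qquad\eta_p^m\mapsto(\partial_x^mg_p)(\zeta^{i'_p}z)
\]
and summing over the indices. By \eqref{eq:indep}, applied to one argument after another, $G$ is not identically zero. On the other hand, \eqref{eq:vacuum} gives
\begin{equation}\label{eq:G}
G(f;g)\,\tau=\pm\,\psi^*_{f_1}\cdots\psi^*_{f_n}\psi_{g_1}\cdots\psi_{g_n}\Phi(z)\tau .
\end{equation}
This proves (a).

Under the hypothesis of (b), equation \eqref{eq:G} shows that all values of $G$ lie in $R=z^{-M}\CC[z]$ for some $M$. Fix all the arguments except $f_1$. Then $G=\sum c_{i,m}(z)(\nabla^mf_1)(\zeta^iz)$, and we put
\[
\lambda_{m,j}=\sum_ic_{i,m}(z)\,\varphi_j(\zeta^iz),\qquad j\in\ZZ .
\]
By \eqref{eq:KS} these series satisfy
\begin{equation}\label{eq:lambda}
x\lambda_{m,j}=\tfrac1r\lambda_{m,j+r}+(Q-j)\lambda_{m,j-1}.
\end{equation}
Set $u_{e,j}=\sum_mm^e\lambda_{m,j+m}$. The choice $f_1=\varphi_j$ shows that $u_{0,j}\in R$ for $j\geq0$. From \eqref{eq:lambda} we get
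\[
u_{e+1,j}=\tfrac1ru_{e,j+1+r}+(Q-j-1)u_{e,j}-xu_{e,j+1},
\]
so $u_{e,j}\in R$ for all $e,j\geq0$. Inverting a Vandermonde matrix, we find that $\lambda_{m,j}\in R$ for all $j\geq m$.

Now fix $m$, and suppose that $Q$ is not an integer $\leq m$. Then \eqref{eq:lambda} can be solved for its last term whenever $j\leq m$, so $\lambda_{m,j}\in R$ for all $j\in\ZZ$. But $\lambda_{m,j}=O(z^{j+c})$ with $c$ independent of $j$. Hence $\lambda_{m,j}=0$ for $j\ll0$, and then for all $j$ by \eqref{eq:lambda}. By \eqref{eq:indep}, $c_{i,m}=0$ for all $i$. This holds for every choice of the other arguments, so \eqref{eq:indep} shows that $\xi_1^m$ does not occur in $T$.

Since $T\neq0$, we conclude that $Q$ is an integer. If $Q\leq0$ there is nothing more to prove. If $Q>0$, we have shown that $T$ is divisible by $\xi_1^Q$. Let $D$ be the commutator with $\Res xY\,dx=-\frac1r\partial/\partial t_r$. On $\cV$ it acts as $\sum_i\partial/\partial Y_i$, and so lowers the degree. Since $D\psi=x\psi$ and $D\psi^*=-x\psi^*$, it acts on $T$ as $\sum_p(\partial_{\xi_p}-\partial_{\eta_p})$. The family $T(\xi+u,\eta-u)$ is nonzero and divisible by $(\xi_1+u)^Q$, so its degree in $u$ is at least $Q$, and $D^QT\neq0$. As above, $D^Q\Phi$ then has a nonzero supercommutator with the fermions. It is therefore not constant, and $\deg\Phi\geq Q+1$.
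\end{proof}

Suppose now that the correlators of $\tau_{r,Q}$ satisfy a recursion \eqref{eq:general} of order at most $d$, where $d\geq1$. We may assume that each $\Phi_\alpha$ is a monomial. We shall extract from the recursion an element of $\cV$ to which Lemma~\ref{lem:key} applies.

Give $\partial^mY_i$ the \emph{weight} $m+1$, and let $\Delta_0\geq1$ bound the weights of the $\Phi_\alpha$. For $\Phi\in\cV$ of weight $\Delta$ and $\mu\in\frac1r\ZZ$, define the mode
\[
\Phi[\mu]=\Res x^{\mu+\Delta-1}\Phi(z)\,dx,\qquad x^{1/r}=r^{-1/r}z,
\]
and extend this linearly to all of $\cV$.

Fix an integer $l>r\Delta_0+(r+1)d$. Apply to \eqref{eq:general} a linear functional on $1$-forms in $z_0$ which, on Laurent polynomials, takes the coefficient of $dz_0/z_0^{l+1}$. The kernels become series $\kappa_\alpha(w)\in\CC((w))$. By \eqref{eq:dim}, $\tau$ and $Y$ are homogeneous for the scaling in which $z$, $\hbar$ and $t_k$ have degrees $1$, $r+1$ and $-k$. Take the component of degree $l-(r+1)(2h-1+n)$ in $\vec z$. This replaces each $\kappa_\alpha$ by one of its monomials, the same one for all $h$ and $n$.

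Let $\Phi_\alpha^{(1)}$ be the Taylor polynomial of order one of $\Phi_\alpha$ at the point $\hbar=0$, $\partial^mY_i=\partial_x^m(\zeta^iz)$. Then $\br{\Phi_\alpha-\Phi^{(1)}_\alpha}_{h,n}$ equals $\br{\Phi_\alpha}'_{h,n}$ for $2h+n\geq2$, and vanishes otherwise. By \eqref{eq:dictionary}, the recursion implies that $\tau$ is annihilated by the homogeneous operator
\[
\cO=-\Res\Bigl(z^lY+\sum_\alpha\kappa_\alpha\,(\Phi_\alpha-\Phi_\alpha^{(1)})\Bigr)dx=\hbar\frac{\partial}{\partial t_l}+O(\hbar^2).
\]

Group the terms of the integrand by their total degree $s$ in $\hbar$ and the $\partial^mY_i$. By homogeneity, the group of degree $s$ consists of modes with index $\mu$ given by
\begin{equation}\label{eq:mu}
r\mu=l-(r+1)(s-1).
\end{equation}
Every term with $s>d$ contains an explicit factor $\hbar$, and is therefore a scalar modulo $\hbar^2$. So some group with $s\leq d$ is not a scalar operator. By homogeneity this remains true at $\hbar=1$, which we assume from now on. The group has the form $\Phi[\mu]$, where $\deg\Phi\leq s$, the weights in $\Phi$ are at most $\Delta_0$, and $\mu>\Delta_0$.

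Call an operator a \emph{symmetry} if $\tau$ is an eigenvector of it. The commutator of two symmetries annihilates $\tau$. By \eqref{eq:KS}, the operators $\nabla$, $x\nabla$ and $x^2\nabla+(1-Q)x$ preserve $\cW$. By \eqref{eq:bilinear}, it follows that $L_{-1}$, $L_0$ and $\tilde L_1=L_1-Q\Res xY\,dx$ are symmetries. Let $S$ be the derivation of $\cV$ with $SY_i=-Q$ and $S\,\partial^mY_i=m(m+1)\partial^{m-1}Y_i$ for $m\geq1$. For $\Psi\in\cV$ of weight $\Delta$, formula \eqref{eq:Vir} gives
\begin{equation}\label{eq:sl2}
\begin{gathered}
{}[L_{-1},\Psi[\nu]]=(1-\Delta-\nu)\Psi[\nu-1],\qquad[L_0,\Psi[\nu]]=-\nu\Psi[\nu],\\
[\tilde L_1,\Psi[\nu]]=(\Delta-1-\nu)\Psi[\nu+1]+(S\Psi)[\nu+1].
\end{gathered}
\end{equation}
The groups in $\cO$ have distinct eigenvalues under $\ad L_0$, so $\Phi[\mu]$ is itself a symmetry.

The commutator $[S,\partial]$ is twice the weight. Thus $S$ and $\partial$ generate an action of $\mathfrak{sl}_2$ on the polynomials of degree at most $s$ modulo constants, and there all weights are positive. Consequently $\Phi$ is, modulo constants, a sum of derivatives of elements $\Psi$ of pure weight, with $\deg\Psi\leq s$ and $S\Psi\in\CC$. After integration by parts, $\Phi[\mu]$ is a sum of modes $\Psi[\mu]$ of such elements, up to a scalar. Modulo scalars, $\ad L_{-1}\ad\tilde L_1$ multiplies a mode of weight $\Delta$ in this sum by $\mu(\mu+1)-\Delta(\Delta-1)$. These numbers are distinct for $\Delta\geq1$, so the part of each weight is a symmetry.

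We may therefore assume that $\Phi$ has a single weight $\Delta\leq\Delta_0$ and that $S\Phi\in\CC$, with $\Phi[\mu]$ still a nonscalar symmetry. The cyclic shift $Y_i\mapsto Y_{i+1}$ commutes with $S$ and replaces $\Phi(z)$ by $\Phi(\zeta z)$. Projecting to one of its eigenspaces, we may also assume that $\Phi[\nu]=0$ unless $\nu\in\mu+\ZZ$.

Since $\mu>\Delta$, the relations \eqref{eq:sl2} show that $\Phi[\nu]\tau=0$ for $\nu=\mu,\mu+1,\dots$. In other words, the powers of $z$ in $\Phi(z)\tau$ are bounded below. Lemma~\ref{lem:key}(b) gives
\[
Q\in\ZZ,\qquad s\geq Q+1 .
\]
If $\mu$ were not an integer, commutators with $L_{-1}$ would give $\Phi[\nu]\tau=0$ for all $\nu$, contradicting Lemma~\ref{lem:key}(a). So $\mu\in\ZZ$, and \eqref{eq:mu} gives $s\equiv l+1\pmod r$.

By \eqref{eq:parity}, changing the sign of $\hbar$ in the $\Phi_\alpha$ turns a recursion for $Q$ into a recursion for $-Q$. We may thus assume that $Q\geq0$. Run the argument with $l\equiv Q-1\pmod r$. Then $s\equiv Q\pmod r$ and $s>Q$, whence $d\geq s\geq Q+r$. Together with Theorem~\ref{thm:rec}, this proves our second main result.

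\begin{theorem}\label{thm:opt}
Let $r\geq2$ and $Q\in\CC$. The correlators of $\tau_{r,Q}$ satisfy a recursion of order at most $d$ on the curve $x=z^r/r$, $y=z$ if and only if $Q\in\ZZ$ and $d\geq r+|Q|$.
\end{theorem}

\begin{remark}
For $r=2$, the theorem explains the failure noticed in \cite[Section~6]{Saf}. Unless $Q\in\{0,\pm1\}$, no choice of kernels and of operators $\mathcal D_1,\mathcal D_2$ makes the cubic formula compute $\tau_{2,Q}$.

This does not conflict with the cubic constraints of \cite{Al2} or the recursion of \cite{BKS}, which hold for all $Q$. In \eqref{eq:general}, the form $W_{0,2}(w,z_i)$ enters on the same footing as the other correlators. The recursion of \cite{BKS} also evaluates correlators on a second component, where this form vanishes.
\end{remark}

\section{Summing over the boundaries}
\label{sec:sum}

In this section we show that the order drops to two once all numbers of boundaries are taken together. Consider a spectral curve for which $\cA$ consists of the zeros of $dx$ and the zeros of $y$. Assume that the zeros of $dx$ at which $y\neq0$ are simple. Let $W_{h,n}$ be the correlators of Theorem~\ref{thm:rec} for $W_{1/2,1}=Q\,dy/y$, and put
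\[
X=x+Q/y .
\]

Choose small discs $D_a=\{|y_a|<\varepsilon\}$ around the points of $\cA$. For small $Q\neq0$, the zeros of $dX$ lie in these discs and are simple; near a zero of $y$ they are the $r_a+1$ solutions of $y^2\,dx/dy=Q$. Let $\omega_{g,n}$ be the Eynard--Orantin correlators of $(C,X,y)$, with $\omega_{0,1}=-y\,dX$. We mark by a superscript $X$ the brackets formed with $X$ and the $\omega_{g,n}$.

We claim that for $\vec z$ outside the discs,
\begin{equation}\label{eq:contour}
\oint_{\partial D_a}\br{P_{a,k}}^X_{g,n}\,dX=0\qquad(g,n\geq0,\ k\geq2).
\end{equation}
Inside $D_a$, the integrand can have poles only at the zeros of $dX$ and at a zero of $y$. At a zero $a'$ of $dX$, the polynomial $P_{a,k}$ is a linear combination of $1,P_{a',1},\dots,P_{a',k}$, so the residue vanishes by Remark~\ref{rem:EO}.

At a zero of $y$, the function $1/X$ is a local coordinate. The form $dX_1dX_2/(X_1-X_2)^2$ is unchanged when $X$ is inverted, so the subtracted $\omega_{0,2}$ is holomorphic there. Hence every factor in the bracket, other than an undifferentiated $y$, vanishes to second order. As $k\geq2$, every term vanishes to second order, and this cancels the double pole of $dX$. The claim follows.

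Next, each stable $\omega_{g,n}$ extends holomorphically to $Q=0$ on compact subsets of $(C\setminus\cA)^n$. Indeed, for $N_a=\infty$ the series \eqref{eq:kernel} is a Taylor series in $y_a$. It converges on $\partial D_a$ when $z_0$ is outside the closed discs. From \eqref{eq:proj} and \eqref{eq:contour} we get
\begin{equation}\label{eq:recX}
\omega_{g,n+1}(z_0,\vec z)=\sum_{a\in\cA}\sum_{k\geq2}\frac{K_a^{(k)}(z_0)}{2\pi\sqrt{-1}}\oint_{\partial D_a}\bigl(\br{P_{a,k}}^{X}_{g,n}\bigr)'\,dX .
\end{equation}
By induction on $2g+n$, the integrands are holomorphic in $Q$ near $0$, and by \eqref{eq:poly} the series converges locally uniformly. Since $\varepsilon$ is arbitrarily small, the assertion follows.

To compare the two curves we must hold the value of $x$ fixed. Let $\phi_Q$ be the flow in $Q$ of the vector field $-y^{-1}\partial/\partial X$. On any compact subset of $C\setminus\cA$ it is defined and holomorphic for small $Q$, and it satisfies $\phi_0=\mathrm{id}$ and $X\circ\phi_Q=x$. Expand
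\[
\phi_Q^*\,\omega_{g,n}=\sum_{b\geq0}Q^b\,\widehat W_{g,b,n},\qquad\text{and put}\quad
\widehat W_{h,n}=\sum_{g+b/2=h}Q^b\,\widehat W_{g,b,n}.
\]

For $2g-2+b+n>0$, the form $\widehat W_{g,b,n}$ is holomorphic away from $\cA$ and has no residues or $A$-periods. For stable $(g,n)$ this holds because $\phi_Q$ is close to the identity and so preserves periods. For $(g,n)=(0,2)$ one adds that $\phi_Q^*B-B$ has no pole on the diagonal. For $(g,n)=(0,1)$, Lagrange inversion gives
\[
\widehat W_{0,b,1}=\frac{(-1)^{b-1}}{b!}\,\partial_x^{\,b-1}\bigl(y^{-b}\partial_xy\bigr)\,dx\qquad(b\geq1).
\]
This equals $dy/y$ for $b=1$, and is exact and holomorphic away from $\cA$ for $b\geq2$.

Thus the $\widehat W_{h,n}$ have the same unstable terms as the $W_{h,n}$, and the stable ones satisfy \eqref{eq:proj}. Pull \eqref{eq:contour} back by $\phi_Q$, multiply by $\hbar^{2g+n}$, sum over $g$, and replace $Q$ by $\hbar Q$. The result is \eqref{eq:loop} for the $\widehat W_{h,n}$, with $m=0$ and all $k\geq2$. As in \eqref{eq:recX}, the $\widehat W_{h,n}$ then obey the recursion \eqref{eq:rec} with all $N_a=\infty$. By induction they coincide with the $W_{h,n}$, and we obtain the following.

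\begin{theorem}\label{thm:EO}
Under the assumptions of this section, the correlators of Theorem~\ref{thm:rec} with $W_{1/2,1}=Q\,dy/y$ have the form $W_{h,n}=\sum_{g+b/2=h}Q^bW_{g,b,n}$, with $g\in\ZZ_{\geq0}$ and $W_{g,b,n}$ independent of $Q$. Away from the poles, the series
\[
\Omega_{g,n}=\sum_{b\geq0}Q^bW_{g,b,n}
\]
converges for small $Q$. Its sum is $\phi_Q^*\,\omega_{g,n}$, where the $\omega_{g,n}$ are the Eynard--Orantin correlators of the spectral curve $(C,\,x+Q/y,\,y)$.
\end{theorem}

On the model curve, rescaling $z$ trades small $Q$ for large $z_i$. This gives the following.

\begin{corollary}\label{cor:open}
For every $Q\neq0$, the series $\Omega_{g,n}$ of the model $\tau_{r,Q}$ is the expansion at $y=\infty$, in the coordinate $z=(rx)^{1/r}\sim y$, of the Eynard--Orantin correlator $\omega_{g,n}$ of the rational curve
\[
x=\frac{y^r}{r}+\frac{Q}{y}.
\]
In particular, the correlator $W_{h,n}$ of open intersection numbers is the part of degree $-3(2h-2+n)$ of $\sum_{g\leq h}\omega_{g,n}$ for the curve $y^3-2xy+2=0$. Here $z_i$ and $dz_i$ have degree one.
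\end{corollary}

For example, take $r=2$. Modulo total derivatives $P_4^\pm=Y^4-\hbar^2(\partial Y)^2$, and \eqref{eq:intro} with $N=\infty$ gives $W_{1,1}=\bigl(\frac18+\frac32Q^2\bigr)dz/z^4$. The second term reappears in
\[
\omega_{0,1}=\Bigl(-z^2+\frac Qz+\frac{3Q^2}{2z^4}+\frac{4Q^3}{z^7}+\cdots\Bigr)dz .
\]

\begin{remark}
When $y$ is a global coordinate, the $x$--$y$ swap relates topological recursion to integrals of Kontsevich type \cite{ABDKS1}. This offers another route to Corollary~\ref{cor:open}.
\end{remark}

\begin{remark}
The case $j=1$ of \eqref{eq:KS} is the quantum curve equation
\[
\Bigl((\hbar\partial_x)^{r+1}-r\hbar x\partial_x+r\hbar(Q-1)\Bigr)E\varphi_0=0,
\]
which appears in \cite{Saf} for $r=2$. Its limit as $\hbar\to0$ with $Q$ fixed is the reducible curve $y(y^r-rx)=0$. Its limit with $\hbar Q$ fixed is the irreducible curve of Corollary~\ref{cor:open}, with $\hbar Q$ in place of $Q$.
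\end{remark}

\end{document}
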